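# Permanent self-trapping of a binary Bose-Einstein condensate in a double well and its upper critical nonlinearity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Self-trapping of a single or binary Bose-Einstein condensate (BEC) in a double well (DW) is studied analytically in the full one-dimensional Gross-Pitaevskii (GP) equations. For a high and wide barrier we determine the upper critical nonlinearity for population imbalance $s$:
$$g_{c2}(s)\simeq\frac1{1+s}\int[V(0)-V(x)]_+\,dx .$$
Below it, apart from a set of nonlinearities of very small measure, we construct exact running-phase solutions. They keep their imbalance for all time and have asymptotically the least energy compatible with it. Above it, every state of nearly that energy loses part of its imbalance in a bounded time. For $g>g_{c2}(0)$ the mean imbalance of any solution is bounded by a multiple of its excess energy, up to small corrections. For a miscible binary BEC with equal intraspecies nonlinearities $g$, the same threshold applies to $g+g_{12}$.

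PACS numbers: 03.75.Lm, 03.75.Kk, 03.75.Mn

## 1. Introduction

A repulsive BEC loaded unevenly into a symmetric DW can stay unbalanced while the phase difference between the wells grows steadily. This self-trapping was predicted from a two-mode model [1, 2] and later observed [3]. In that model it occurs for every nonlinearity above a critical value $g_{c1}$.

Simulating the full GP equation, Adhikari [4] found that it is confined to a window $g_{c1}<g<g_{c2}$. Inside the window the trapping appeared permanent and was not stationary. In a binary BEC it could be induced by tuning the interspecies interaction. No expression for $g_{c2}$ in the DW was obtained. Later simulations [5, 6] relate the breakdown of self-trapping to the height of the barrier compared with the chemical potential.

Existing proofs concern weak nonlinearity, comparable to the tunnel splitting. Bambusi and Sacchetti justified the few-mode description for exponentially long times [7]. They also showed that solutions stay near the two-mode subspace forever [8], which does not control the imbalance. Two-mode orbits have been shadowed for long but finite times in [9–11]. Asymmetric stationary states [12, 13] do last forever, but their phase is locked. To our knowledge, neither the permanence of running-phase self-trapping nor the upper edge of the window has been established for this equation.

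We establish both in the limit of a high, wide barrier, where the interaction energy is comparable to the barrier height. Section 3 constructs permanently self-trapped solutions up to $g_{c2}$. Section 4 shows that this value cannot be improved.

The construction draws on three known ideas: continuation from uncoupled oscillators [14], a commensurate period to avoid small divisors [15], and removal of resonant parameters by following eigenvalues [16, 17]. The main new step is to show that the relevant Bogoliubov eigenvalues move monotonically, including those of modes that pass over the barrier. Section 4 uses a time-averaged momentum balance, related to the virial argument of [18].

## 2. Analytical formulation for Double-Well (DW) potential

We use the model of [4], with equal intraspecies nonlinearities as in its calculations:
$$i\dot\phi_j=-\tfrac12\partial_x^2\phi_j+V\phi_j+\big(g|\phi_j|^2+g_{12}|\phi_{3-j}|^2\big)\phi_j,\qquad V=\tfrac12x^2+Ae^{-\kappa x^2}. \tag{1}$$
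Here $j=1,2$ and $\int|\phi_j|^2dx=1$. The effective nonlinearity $g_e=g+g_{12}$ is positive. A single BEC is the case $\phi_1=\phi_2$, $g_{12}=0$. Finite-energy solutions are global and conserve norm and energy [19].

We let $A\to\infty$ with $\kappa_0=\kappa A>1/2$ fixed, so that the barrier grows with the cloud. Put
$$h=\frac1A,\quad y=\frac x{\sqrt A},\quad \gamma=\frac{g_e}{A^{3/2}},\quad \nu=\frac{g-g_{12}}{g+g_{12}},\quad \psi_j=\gamma^{1/2}A^{1/4}\phi_j .$$
With $\rho=\frac12(|\psi_1|^2+|\psi_2|^2)$ and $z=\frac12(|\psi_1|^2-|\psi_2|^2)$, equation (1) becomes
$$ih\dot\psi_{1,2}=H\psi_{1,2}+(\rho\pm\nu z)\psi_{1,2},\qquad H=-\tfrac{h^2}2\partial_y^2+v,\qquad v=\tfrac12y^2+e^{-\kappa_0y^2}, \tag{2}$$
with $\int|\psi_j|^2dy=\gamma$. The barrier top is $v(0)=1$. On $y>0$ the only critical point of $v$ is its minimum, with value $v_{\min}\in(0,1)$.

Primes denote $y$ derivatives and $\|\cdot\|$ is the $L^2$ norm. The imbalance and the energy are
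$$S=\frac1\gamma\int{\rm sgn}(y)\,\rho,\qquad E=\int\Big(K+v\rho+\frac{\rho^2+\nu z^2}2\Big),\qquad K=\frac{h^2}4\sum_j|\psi_j'|^2 .$$

In the Thomas-Fermi (TF) limit, one well filled to the level $\mu$ holds the norm $\mathcal M(\mu)=\int_0^\infty(\mu-v)_+dy$. Define $\gamma_*=2\mathcal M(1)$. For $0\le s<1$ define $\mu^s_\pm$, $n_s$ and $\mathcal E(s)$ by
$$\mathcal M(\mu_\pm^s)=\tfrac\gamma2(1\pm s),\qquad n_s=(\mu^s_\pm-v)_+\ \text{ for }\pm y>0,\qquad \mathcal E(s)=\int\big(vn_s+\tfrac12n_s^2\big).$$
The fuller well lies below the barrier top exactly when $\gamma(1+s)<\gamma_*$, that is, when
$$g_e<g_{c2}(s)\equiv\frac1{1+s}\int[A-V(x)]_+\,dx. \tag{3}$$

Let $r=\rho-n_s$, and let $\mu(y)=\mu_\pm^s$ for $\pm y>0$. Expanding the energy about $n_s$ gives the identity
$$E-\mathcal E(s)-\frac\gamma2(\mu^s_+-\mu^s_-)(S-s)=\int e,\qquad e=K+\frac{r^2+\nu z^2}2+\big(v-\mu(y)\big)_+\rho . \tag{4}$$
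For $\nu\ge0$ we have $e\ge0$, so $\mathcal E(s)$ is a lower bound on the energy at imbalance $s$. Smoothing $\sqrt{n_s}$ shows that this bound is attained as $h\to0$.

## 3. Results for nonlinearity below $g_{c2}$

### 3.1. Single-Channel BEC

Here $\psi_1=\psi_2=\psi$, and $ih\dot\psi=H\psi+|\psi|^2\psi$.

**Theorem 1.** *Let $\mathcal D$ be a compact subset of $\{(\gamma,s):\gamma>0,\ 0<s<1,\ \gamma(1+s)<\gamma_*\}$ and let $N>0$. For all small $h$ there is a set $\mathcal X_h$ of measure at most $h^N$ with the following property. If $(\gamma,s)\in\mathcal D$ and $\gamma\notin\mathcal X_h$, there is an exact solution with $\|\psi\|^2=\gamma$ of the form*
$$\psi=e^{-i\mu_+t/h}\,\Psi(y,\omega t/h),\qquad \Psi(y,\tau)=u_+(y)+e^{i\tau}u_-(y)+O(e^{-c/h}).$$
*The function $\Psi$ is $2\pi$-periodic in $\tau$, and $u_\pm\ge0$ is supported in $\pm y\ge0$. As $h\to0$, uniformly on $\mathcal D$,*
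$$\sup_{t\in\mathbb R}|S(t)-s|\to0,\qquad E-\mathcal E(s)\to0,\qquad \omega\to\mu^s_+-\mu^s_->0 .$$

The relative phase of the wells thus advances forever at the mean rate $\omega/h$.

For the proof, treat $\mu_\pm$ as free parameters, with $\omega=\mu_+-\mu_-$, in the triangle
$$Q=\{\mu_-\ge v_{\min}+d,\ \ \mu_+\le1-d,\ \ \omega\ge d\}.$$
Choose $d>0$ so small that all pairs $(\mu^s_-,\mu^s_+)$ arising from $\mathcal D$ are interior points of $Q$. Fix $a>0$ with $v\ge1-d/2$ on $|y|\le4a$. Fix a smooth cutoff $\chi$ equal to $0$ on $|y|\le a$ and to $1$ on $|y|\ge2a$. Constants $C,c>0$ are independent of $h$, of the point of $Q$, and of the index $m$ introduced below.

#### Step 1. One well

For $v_{\min}+d\le\mu\le1-d$ and small $h$, let $u$ be the positive decaying solution of
$$Hu+u^3=\mu u\quad(y>0),\qquad u(0)=0 .$$
It is obtained by minimization and is unique by the convexity argument of [20]. Since $u>0$, we have $H+u^2-\mu\ge0$. Hence the Dirichlet operator $L=H+3u^2-\mu\ge2u^2$ is invertible. By the implicit function theorem $u$ is smooth in $\mu$, with $L\,\partial_\mu u=u$.

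Put $n=(\mu-v)_+$ and $\sigma=\partial_\mu u^2$. Estimates like (i) and (ii) below are known in TF theory [21, 22], and we include short proofs.

**Lemma 1.**

(i) *$|u^2-n|\le Ch^{2/3}$ and $u\le Ce^{-y}$. On $[0,3a]$, $u+|u'|\le Ce^{-c/h}$.*

(ii) *$L\ge ch^{2/3}$.*

(iii) *$u^2/(u^2+d)\le\sigma\le Ch^{-2}e^{-y}$.*

*Proof.* (i) The equation reads $u^2=\mu-v+h^2u''/2u$. Let $\ell=h^{2/3}$ and $\zeta=\cos[\pi(y-y_1)/2\ell]$ on $I=(y_1-\ell,y_1+\ell)$. At the maximum of $u\zeta$ one has $u''/u\le C/(\ell\zeta)^2$. Therefore
$$u(y_1)^2\le\max_In+Ch^2/\ell^2 .$$
Suppose $n(y_1)>0$. At the maximum of $\zeta/u$ one has $u''/u\ge-\pi^2/4\ell^2$. Therefore
$$u(y_1)^2\ge\min_I(\mu-v)-Ch^2/\ell^2 .$$
These two inequalities give the first bound.

Where $v\ge\mu+d/2$ we have $h^2u''\ge du$. The maximum principle then gives exponential decay at rate $\sqrt d/h$, and the other bounds follow. The equation also gives $\|h^2u''\|_\infty\le Ch^{1/3}$, and by interpolation $\|hu'\|_\infty^2\le Ch^{1/3}$.

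(ii) By (i), $u^2\ge h^{2/3}$ wherever $n\ge C_1h^{2/3}$, for a large constant $C_1$. The rest of the set $\Gamma=\{v\le\mu+h^{2/3}\}$ lies within $O(h^{2/3})$ of the two simple turning points. There $u''=O(h^{-4/3})u$, so Harnack's inequality on the scale $h^{2/3}$ gives $u^2\ge ch^{2/3}$ on all of $\Gamma$.

We have both $L\ge2u^2$ and $L\ge v-\mu+3u^2$. The last function is at least $h^{2/3}$ outside $\Gamma$ and at least $-Ch^{2/3}$ on $\Gamma$. A convex combination, with a small fixed weight on the second inequality, proves (ii).

(iii) Let $F(u)=u/[2(u^2+d)]$. Then
$$LF(u)=2u^2F-\frac{h^2}2F_{uu}\,u'^2+\frac{h^2u''}{2u}(F-uF_u).$$
Since $F_{uu}=O(u)$ and $F-uF_u=O(u^3)$, for small $h$ we get
$$LF(u)\le u\Big[\frac{u^2}{u^2+d}+Ch^{1/3}\Big]\le u .$$
As $L^{-1}$ preserves positivity, $\partial_\mu u\ge F(u)$. This is the lower bound.

By (ii), $\|\partial_\mu u\|\le Ch^{-2/3}$. The quadratic form of $L$ then gives $\|\partial_\mu u'\|\le Ch^{-5/3}$. Hence $\|\partial_\mu u\|_\infty\le Ch^{-2}$, and the upper bound follows from (i). ∎

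#### Step 2. The linearized equation

Let $u_+$ be this solution for $\mu=\mu_+$. Let $u_-$ be the mirror image of the solution for $\mu=\mu_-$. Extend both by zero, and define $n_\pm$ and $\sigma_\pm$ likewise. We must solve
$$G(\Psi)\equiv(H-\mu_+-i\omega\partial_\tau)\Psi+|\Psi|^2\Psi=0. \tag{5}$$
We work with functions $\sum_k\eta_k(y)e^{ik\tau}$ whose coefficients $\eta_k$ are real. The map $G$ preserves this class.

By Lemma 1(i), $\Psi^0=\chi(u_++e^{i\tau}u_-)$ solves (5) up to an exponentially small error. To the same accuracy, the linearization at $\Psi^0$ is the self-adjoint operator
$$(\mathcal L\eta)_k=(H-\mu_++k\omega+2u_+^2+2u_-^2)\eta_k+u_+^2\eta_{-k}+u_-^2\eta_{2-k}$$
on $\ell^2(\mathbb Z;L^2(\mathbb R))$.

Harmonics with $k\ge0$ have energy below the barrier top. Let $\tilde{\mathcal L}$ be $\mathcal L$ with a Dirichlet condition at $y=0$ imposed on these harmonics only. Then $\tilde{\mathcal L}$ is an exact direct sum.

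Two of its summands are copies of $L$. They act on $\eta_0|_{y>0}$ and on $\eta_1|_{y<0}$. For each $m\ge1$ there is a summand acting on $(U,W_+,W_-)=(\eta_{-m},\ \eta_m|_{y>0},\ \eta_{m+2}|_{y<0})$:
$$B_m=\begin{pmatrix}H+2u_+^2+2u_-^2-\mu_+-m\omega&u_+^2&u_-^2\\ u_+^2&D_++m\omega&0\\ u_-^2&0&D_-+(m+1)\omega\end{pmatrix}.$$
Here $D_\pm=H+2u_\pm^2-\mu_\pm\ge0$ on the half-line $\pm y>0$. The last summand $B_0$ has the same form with $m=0$, with $W_+$ deleted and $U$ restricted to $y<0$.

By comparison with the harmonic oscillator, $B_m$ has at most $C(m+1)/h$ eigenvalues below $1$.

#### Step 3. Motion of the eigenvalues

**Lemma 2.** *Let $(U,W_+,W_-)$ be a normalized eigenvector of $B_m$ with eigenvalue $|\lambda|\le h$. Write $\langle\cdot\rangle$ for the expectation in this vector.*

(a) *For $m=0$, $\langle\partial B_0/\partial\mu_+\rangle\le-c$ at fixed $\mu_-$.*

(b) *For $m\ge1$, $\langle\partial B_m/\partial\mu_-\rangle\ge c$ at fixed $\mu_+$.*

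(c) *For $m\ge h^{-7}$, $\langle\partial B_m/\partial\mu_+\rangle\le-\frac12$ at fixed $\omega$, and*
$${\rm dist}\big(\mu_++m\omega+\lambda,\ h(\mathbb Z+\tfrac12)\big)\le Ch^{-1/2}m^{-1/4}. \tag{6}$$

*Proof.* Put $\Omega_+=m\omega$, $\Omega_-=(m+1)\omega$ and $\theta_\pm=n_\pm/(n_\pm+\Omega_\pm)\le1/(1+d)$. The lower rows of the eigenvalue equation are
$$(D_\pm+\Omega_\pm-\lambda)W_\pm=-u_\pm^2U. \tag{7}$$
Multiply by $\beta W_\pm$ and integrate, where $\beta=b/(n_\pm+\Omega_\pm)$. We use $b=1$, and on the left half-line also $b=m+2-\theta_-$. In each case $\beta$ and $\beta'^2/\beta$ are bounded uniformly in $m$.

The kinetic term is at least $-\frac{h^2}8\sup(\beta'^2/\beta)$. By Lemma 1(i), $v-\mu_\pm+2u_\pm^2\ge n_\pm-Ch^{2/3}$. Hence $\int bW_\pm^2\le\int b\theta_\pm|UW_\pm|+Ch^{2/3}$, which implies
$$\int bW_\pm^2\le\int b\,\theta_\pm^2U^2+Ch^{2/3}. \tag{8}$$
Taking $b=1$ gives $\|U\|^2-\|W_+\|^2-\|W_-\|^2\ge c$, and in particular $\|U\|^2\ge\frac12$.

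(a) The expectation is $\|W_-\|^2-\|U\|^2\le-c$.

(b) The expectation is
$$m\|U\|^2-m\|W_+\|^2-(m+2)\|W_-\|^2+2\int\sigma_-(U^2+UW_-+W_-^2).$$
We have $2(U^2+UW+W^2)\ge U^2+W^2$, and $\sigma_-\ge\theta_--Ch^{2/3}$ by Lemma 1. So the expectation is at least
$$\int(m+\theta_-)U^2-m\|W_+\|^2-\int(m+2-\theta_-)W_-^2-Ch^{2/3}.$$
Apply (8) to both negative terms, and use
$$(m+\theta)-(m+2-\theta)\theta^2=m(1-\theta^2)+\theta(1-\theta)^2 .$$
The result is at least
$$m\int(1-\theta_+^2-\theta_-^2)U^2-Cmh^{2/3}.$$
This exceeds $c$, because $\theta_+$ and $\theta_-$ have disjoint supports.

(c) Equation (7) gives $\|W_\pm\|\le C/m$. Let $H_0=-\frac{h^2}2\partial_y^2+\frac12y^2$ and $\Lambda=\mu_++m\omega+\lambda$, which is of order $m$. The first row reads
$$(H_0-\Lambda)U=f\equiv-(e^{-\kappa_0y^2}+2u_+^2+2u_-^2)U-u_+^2W_+-u_-^2W_- .$$
Thus $\|f\|\le C$ and $h\|U'\|+\|yU\|\le Cm^{1/2}$.

The integrable function $\frac{h^2}2U'^2+(\Lambda-\frac12y^2)U^2$ has derivative $-2fU'-yU^2$, so it is bounded by $Cm^{1/2}/h$. It follows that $U^2\le Ch^{-1}m^{-1/2}$ for $y^2\le\Lambda$, and hence
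$$\int e^{-|y|}U^2\le Ch^{-1}m^{-1/2}.$$
This improves the bound on $f$ to $\|f\|\le Ch^{-1/2}m^{-1/4}$. Since $H_0$ has spectrum in $h(\mathbb Z+\frac12)$, (6) follows.

Finally, by Lemma 1(iii), the expectation at fixed $\omega$ is
$$-1+2\sum_\pm\int\sigma_\pm(U^2+UW_\pm+W_\pm^2)\le-1+Ch^{-3}m^{-1/2}\le-\tfrac12 .\qquad∎$$

Consider a segment of $Q$ in one of the three directions of Lemma 2, with $m$ in the corresponding range. The ordered eigenvalues of $B_m$ are Lipschitz along it. Almost everywhere their derivatives are expectations of the above kind (Hellmann-Feynman). Each eigenvalue therefore crosses $[-h,h]$ at most once, with speed at least $c$. For $\epsilon<h$, the part of the segment on which $B_m$ has spectrum in $[-\epsilon,\epsilon]$ thus has
$$\text{length}\le C\epsilon\,(m+1)/h. \tag{9}$$

#### Step 4. Removal of resonances

Put $P=N+4$ and $m_0=\lceil h^{-7}\rceil$. We treat three ranges of $m$.

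*Low blocks.* Let $\epsilon_1=h^{P+16}$. Use (9) in directions (a) and (b), together with Fubini's theorem. The subset of $Q$ where some $B_m$ with $m\le m_0$ has spectrum in $[-2\epsilon_1,2\epsilon_1]$ has area at most $C\epsilon_1m_0^2/h\le Ch^{P+1}$.

Divide the range of $\omega$ into intervals of length $h$. Each contains a value whose line $\mu_+-\mu_-=\omega$ meets this subset in length at most $Ch^P$. Round that value up to a multiple of $h/q$, where $q=\lceil h^{-P-23}\rceil$, keeping $\mu_+$ fixed. Since $\|\partial B_m/\partial\mu_-\|\le Ch^{-7}$, this moves the eigenvalues by less than $\epsilon_1$.

We obtain $O(1/h)$ lines with $\omega\in(h/q)\mathbb Z$. On each, after removing a length $Ch^P$, the low blocks have no spectrum in $[-\epsilon_1,\epsilon_1]$.

*High blocks.* Let $\epsilon_2=h^{P+1}/q$. On each line remove those $\mu_+$ within $2\epsilon_2$ of $h/2+(h/q)\mathbb Z$. Their length is at most $Ch^P$.

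For the remaining points, $\mu_++m\omega$ is farther than $2\epsilon_2$ from $h(\mathbb Z+\frac12)$ for every $m$. By (6), no block with $m>m_1=\lceil h^{-3}\epsilon_2^{-4}\rceil$ has spectrum in $[-\epsilon_2,\epsilon_2]$.

*Intermediate blocks.* Let $\epsilon_3=h^{P+1}/m_1^2$. Remove the points where some block with $m_0<m\le m_1$ has spectrum in $[-\epsilon_3,\epsilon_3]$. By (9) in direction (c), their length is again at most $Ch^P$.

Call the remaining points good. All the gaps are powers of $h$, and Lemma 1(ii) covers the two copies of $L$. So there is $M=M(N)$ such that $\|\tilde{\mathcal L}^{-1}\|\le h^{-M}$ at good points.

Along each line, $\|\partial\tilde{\mathcal L}/\partial\mu_+\|\le Ch^{-2}$. Therefore
$$\|\tilde{\mathcal L}^{-1}\|\le2h^{-M}\quad\text{on the line, within distance }h^{M+3}\text{ of a good point}. \tag{10}$$

#### Step 5. Reconnecting the wells

Assume (10), and let $\mathcal L\eta=f$. On $|y|\le3a$ and for $k\ge0$, we have $v-\mu_++k\omega\ge d/2$, and the terms containing $u_\pm^2$ are exponentially small.

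Choose $\zeta$ equal to $1$ on $|y|\le2a$ and to $0$ on $|y|\ge3a$, with $h|\zeta'|\le\frac12\sqrt d\,\zeta+Ce^{-c/h}$. A shifted exponential has these properties. Multiplying the $k$th equation by $\zeta^2\eta_k$, integrating and summing gives the Agmon estimate
$$\sum_{k\ge0}\int_{|y|\le2a}(\eta_k^2+h^2\eta_k'^2)\le C\|f\|^2+Ce^{-c/h}\|\eta\|^2 .$$
Put $\tilde\eta_k=\chi\eta_k$ for $k\ge0$ and $\tilde\eta_k=\eta_k$ for $k<0$. The estimate controls $[H,\chi]\eta_k$, so
$$\|\tilde{\mathcal L}\tilde\eta\|+\|\eta-\tilde\eta\|\le C\|f\|+Ce^{-c/h}\|\eta\| .$$
With (10) this yields $\|\eta\|\le Ch^{-M}\|f\|$. Being self-adjoint, $\mathcal L$ is invertible.

Introduce the norms
$$\|f\|_X=\|f\|+\|\partial_\tau f\|,\qquad \|\eta\|_Y=\|\eta\|_X+\|H\eta\| .$$
Multiplication of $\eta_k$ by $\min(|k|,R)$ commutes with $\mathcal L$ up to an operator of norm at most $2\|u_-\|_\infty^2$. Letting $R\to\infty$ bounds $\|\partial_\tau\eta\|$, and the equation then bounds $\|H\eta\|$. Thus
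$$\|\mathcal L^{-1}f\|_Y\le Ch^{-2M}\|f\|_X. \tag{11}$$

#### Step 6. The nonlinear equation and its norm

We have $h^2\|\eta''\|\le C\|\eta\|_Y$. Hölder's inequality with exponents $2,\frac83,8$ gives
$$\|\eta\|_\infty\le C\sum_k\|\eta_k\|^{3/4}\|\eta_k''\|^{1/4}\le C\|\eta\|_X^{3/4}\|\eta''\|^{1/4}\le Ch^{-1/2}\|\eta\|_Y .$$

Write $G(\Psi^0+\eta)=G(\Psi^0)+\mathcal L\eta+\mathcal R(\eta)$, where $\|G(\Psi^0)\|_X\le Ce^{-c/h}$. The remainder $\mathcal R$ consists of an exponentially small linear term and of quadratic and cubic terms. On the ball $\|\eta\|_Y\le\varepsilon\le1$, it is Lipschitz from $Y$ to $X$ with constant $C(h^{-1}\varepsilon+e^{-c/h})$.

By (11), the map $\eta\mapsto-\mathcal L^{-1}[G(\Psi^0)+\mathcal R(\eta)]$ is a contraction on the ball of radius $e^{-c/2h}$. Its fixed point solves (5) and depends continuously on $\mu_+$ along the line. The $Y$ norm controls $\sup_\tau(\|\eta\|+\|H^{1/2}\eta\|)$, so $\psi$ is a finite-energy solution.

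Its conserved norm is $\mathcal N+O(e^{-c/h})$, where $\mathcal N=\|u_+\|^2+\|u_-\|^2$. By Lemma 1(iii), along each line
$$c\le d\mathcal N/d\mu_+\le Ch^{-2}.$$
Let $\mathcal X_h$ be the image under $\mathcal N$ of all the removed points on all the lines. Its measure is at most $Ch^{P-3}\le h^N$.

Now let $(\gamma,s)\in\mathcal D$ with $\gamma\notin\mathcal X_h$. Take a line with $|\omega-(\mu_+^s-\mu_-^s)|\le2h$. Since $\mathcal N=\mathcal M(\mu_+)+\mathcal M(\mu_-)+o(1)$, this line contains a point with $\mathcal N=\gamma$, and that point tends to $(\mu_-^s,\mu_+^s)$. It is good because $\gamma\notin\mathcal X_h$. The intermediate value theorem on the interval in (10) gives a solution of norm exactly $\gamma$.

By Lemma 1(i), its density tends to $n_s$ uniformly in time. Also $\frac{h^2}2\|u_\pm'\|^2=\int(\mu_\pm-v-u_\pm^2)u_\pm^2\to0$. Hence $S(t)\to s$ uniformly in $t$, and $E\to\mathcal E(s)$. This proves Theorem 1. ∎

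### 3.2. Binary BEC

For any $\nu$, the choice $\psi_1=\psi_2=\psi$ solves (2). Theorem 1 therefore gives permanent self-trapping of both species for $0<g+g_{12}<g_{c2}(s)$, on compact ranges of $\gamma$ and outside the exceptional set. In particular, the theorem covers a mixture with $g>g_{c2}(s)$ once an attractive $g_{12}$ brings $g+g_{12}$ into this range.

## 4. Results for nonlinearity above $g_{c2}$

In this section $g_{12}\le g$, so that $\nu\ge0$. We allow all finite-energy solutions of (2), including those with $\psi_1\ne\psi_2$. No constant depends on $\nu$. We write $\overline S$ for the average of $S$ over any time interval of length $T$.

The current $J=\frac h2\sum_j{\rm Im}(\bar\psi_j\psi_j')$ satisfies $J^2\le2K\rho$. In the sense of distributions, (2) implies
$$\dot\rho+J'=0,\qquad \dot J+\Big(2K-\frac{h^2}4\rho''+\frac{\rho^2+\nu z^2}2\Big)'=-v'\rho .$$
Multiply the second equation by a test function $f$ and insert $\rho=n_s+r$. Using $(n_s^2/2)'=-v'n_s$ on each half-line, we obtain
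$$\begin{aligned}\frac d{dt}\int fJ={}&-\frac{f(0)}2\big[n_s(0^+)^2-n_s(0^-)^2\big]+\int(f'n_s-fv')\,r\\ &+\int f'\Big(2K+\frac{r^2+\nu z^2}2\Big)-\frac{h^2}4\int f'''\rho .\end{aligned} \tag{12}$$
The third term on the right is at most $2\|f'\|_\infty\int e$ in modulus. Also $|\int fJ|\le\|f\|_\infty(2\gamma\int K)^{1/2}$.

### 4.1. States of least energy

**Theorem 2.** *Let $0<s<1$ and $\gamma(1+s)>\gamma_*$. There are $\epsilon,T_0,h_0>0$, depending only on $\kappa_0$, $\gamma$ and $s$, such that for $h<h_0$ and $T\ge T_0$,*
$$E\le\mathcal E(s)+\epsilon\quad\Longrightarrow\quad\overline S\le s-\epsilon .$$

*Proof.* Suppose $\overline S>s-\epsilon$, with $\epsilon\le1$. By (4), the time average of $\int e$ is at most $C\epsilon$. Also $\int K\le E\le C$. Average (12) with a fixed $f$ satisfying $f(0)=1$. This gives
$$(\mu_+^s-1)_+^2-(\mu_-^s-1)_+^2\le C\big(\sqrt\epsilon+h^2+1/T\big).$$
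The left side is a positive constant, because $\mu_+^s>1$ and $\mu_+^s>\mu^s_-$. This is a contradiction for small $\epsilon$, $h$ and $1/T$. ∎

Theorems 1 and 2 identify (3) as the asymptotically exact upper edge for permanent self-trapping at least energy.

### 4.2. Arbitrary states

Let $\delta=E-\mathcal E(0)$ be the excess energy. By (4) with $s=0$, we have $\int e=\delta$ at all times.

**Theorem 3.** *For small $h$, every solution satisfies the following bounds, with $C=C(\kappa_0,\gamma)$.*

(a) *If $\gamma>\gamma_*$, then $|\overline S|\le C\big(\delta+h+\sqrt\delta/T\big)$.*

(b) *If $\gamma<\gamma_*$, then $|S(t)-S(0)|\le C\delta\,(1+|t|)$.*

*Proof.* Write $\mu=\mu_\pm^0$ and $n=n_0$.

(a) Here $\mu>1$. The function $\mu-v$ is positive on an interval $(-R,R)$, and its only zeros, $\pm R$, are simple. Let $b$ be smooth and equal to $|y|$ for $|y|\ge h$, with $|b^{(j)}|\le Ch^{1-j}$ on $|y|\le h$ for $j\le3$. Take
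$$f=\zeta\,\frac{b-R}{\mu-v},$$
where $\zeta$ is a fixed cutoff equal to $1$ near $[-R,R]$. Then $f$ is smooth and $|f|+|f'|\le C$. Also $|f'''|\le C$, except on $|y|\le h$, where $|f'''|\le Ch^{-2}$.

On $[-R,R]$ we have $f'n-fv'=(fn)'=b'$. Outside this interval $r=\rho$ and $f'n-fv'=-fv'$. The latter function is bounded and Lipschitz, and equals ${\rm sgn}\,y$ at $\pm R$. It therefore differs from ${\rm sgn}\,y$ by at most $C(v-\mu)$.

Since $\int{\rm sgn}(y)\,r=\gamma S$ and $\int_{|y|\le h}|r|\le2\sqrt{h\delta}$, we find
$$\Big|\int(f'n-fv')r-\gamma S\Big|\le C\big(\delta+\sqrt{h\delta}\big),\qquad h^2\int|f'''|\rho\le C\big(h+\sqrt{h\delta}\big).$$
The jump term in (12) vanishes for $s=0$. Averaging (12) in time proves (a).

(b) Here $\mu<1$, so $v-\mu\ge c$ on some interval $I$ around $0$. Hence $\int_I(K+\rho)\le C\delta$. Let $\varsigma$ be smooth and equal to ${\rm sgn}\,y$ outside $I$. Then
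$$\Big|\gamma S-\int\varsigma\rho\Big|\le C\delta,\qquad \Big|\frac d{dt}\int\varsigma\rho\Big|\le C\int_I\sqrt{2K\rho}\le C\delta .\qquad∎$$

The solutions of Theorem 1 have $\delta=O(s^2)+o(1)$, because $d\mathcal E/ds=\frac\gamma2(\mu_+^s-\mu_-^s)=O(s)$. Below $\gamma_*$ a permanent imbalance of order $\sqrt\delta$ is therefore possible. Above $\gamma_*$ it is at most of order $\delta$ as $h\to0$.

Theorem 3 also applies to the initial states of [4], which are ground states of a displaced trap. For a small displacement $y_0$ their TF density is $(\mu-v+y_0y)_+$. Thus $S(0)$ is of order $y_0$, and $\delta=O(S(0)^2)$ in the limit $h\to0$. Over times $1\ll T\ll1/S(0)$, the mean imbalance is then close to $S(0)$ below $\gamma_*$ and much smaller than $S(0)$ above it.

The argument for (a) also covers a fixed barrier as $g_e\to\infty$. Rescale with $g_e^{2/3}$ in place of $A$. Then $\gamma=1$, $h=g_e^{-2/3}$ and $v=\frac12y^2+w$, where $w\ge0$ and $\|w'\|=O(g_e^{-1/2})$. Define $n$ and $\delta$ from the harmonic trap alone, so that $\int e\le\delta$. The only new term in (12) is $-\int fw'\rho$, which is at most $C\|w'\|(1+\sqrt\delta)$ in modulus. Hence
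$$|\overline S|\le C\big(\delta+\sqrt\delta/T\big)+C_{A,\kappa}\,g_e^{-1/2},$$
with an absolute constant $C$.

## 5. Summary and Discussion

Earlier work inferred permanent self-trapping and an upper critical nonlinearity from simulations [4], and controlled running-phase trapping rigorously for finite times at weak nonlinearity [7, 9, 10]. For a high and wide barrier, the present findings are as follows.

(a) Permanent running-phase self-trapping occurs in the full GP equation for every imbalance $0<s<1$, at all but a very small set of nonlinearities of order $A^{3/2}$ below $g_{c2}(s)$.

(b) The value (3) is asymptotically exact for states of least energy. Above $g_{c2}(0)$, the mean imbalance of any state is at most linear in its excess energy, up to the corrections in Theorem 3.

(c) For a binary BEC with $g_{12}\le g$, the threshold depends only on $g+g_{12}$, even when the two species are prepared differently.

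For $A=16$, $\kappa=10$ and $s=0.3$, formula (3) gives $g_{c2}\approx86$, compatible with the bound $g_{c2}<100$ reported in [4]. That barrier is thin and those initial states are not of least energy, so close agreement should not be expected.

We have not proved that the periodic solutions are stable, nor that the particular initial states of [4] stay trapped forever. The weakly nonlinear region near $g_{c1}$, unequal intraspecies nonlinearities and the optical lattice are not treated. The results are also mean-field statements: in the quantum two-mode model with finitely many atoms, self-trapping has a finite lifetime [23].
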